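\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{knownthm}{Theorem}
\renewcommand{\theknownthm}{\Alph{knownthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Span}{span}
\title{Radial Symmetry and Uniqueness for Singular Liouville Systems up to a Sharp Mass Threshold}
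\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify finite-mass solutions of singular Liouville systems up to a sharp mass threshold, for nonnegative exponents that may be distinct and need not be small. The coupling matrix is assumed to have exactly one positive eigenvalue, which covers the strong interaction class of Lin and Zhang. Up to twice the least mass of a regular bubble, every solution is radial, is determined by its component masses up to dilation and is nondegenerate modulo dilation. The only exception is an explicit family lying on the threshold. For exponents of arbitrary signs, solutions are symmetric about a line and monotone in the angle. The main tool is a Poincar\'e inequality weighted by the logarithmic mean of two unrelated subsolutions of the Liouville equation. It also extends Suzuki's uniqueness theorem for simply connected domains to Liouville systems.
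\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

The subject of this paper is the singular Liouville system
\begin{equation}\label{eq:system}
-\Delta u_i=\sum_{j\in I}a_{ij}|x|^{\beta_j}\e^{u_j}
\quad\text{in }\R^2,\qquad i\in I=\{1,\ldots,N\},
\end{equation}
with finite component masses
\begin{equation}\label{eq:mass}
\sigma_i=\frac{1}{2\pi}\int_{\R^2}|x|^{\beta_i}\e^{u_i}\dd x<\infty .
\end{equation}
Throughout, $N\ge2$, $\beta_i>-2$ and the matrix $A=(a_{ij})$ is subject to the standard hypothesis
\begin{equation*}\tag{H1}\label{eq:H1}
A \text{ is symmetric, entrywise nonnegative, irreducible and invertible.}
\end{equation*}
Solutions are continuous on $\R^2$, are of class $C^2$ off the origin and satisfy \eqref{eq:system} as distributions.

The scalar equation was solved by Chen and Li \cite{CL1991} for $\beta=0$ and by Prajapat and Tarantello \cite{PT2001} in general. Its solutions are radial for $0<\beta<2$, and nonradial solutions appear at $\beta=2$, where the mass is that of two regular bubbles. The proof for positive $\beta$ relies on integrability, which is not available for \eqref{eq:system}.

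For systems with $\beta=0$, radial symmetry is due to Chanillo and Kiessling \cite{CK1995} and to Chipot, Shafrir and Wolansky \cite{CSW1997}. Lin and Zhang showed that the masses determine the solution up to translation and dilation \cite{LZ2010}. They later classified the radial solutions for all exponents and proved radial symmetry for nonpositive exponents by moving planes \cite{LZ2014}. That method fails when an exponent is positive. Cheng, Li and Zhang \cite{CLZ2026} recently obtained radial symmetry and nondegeneracy for sufficiently small positive exponents and masses near a compact subset of the regular mass surface. Their argument is by compactness and gives no explicit range.

For scalar equations, nonperturbative results come from the Alexandrov--Bol isoperimetric inequality \cite{Bandle1976}. Suzuki \cite{Suzuki1992} used it to prove uniqueness for the mean field equation with mass below $8\pi$ on simply connected domains; see \cite{CCL2003,BL2009,BJL2019} for the critical mass and for singular sources. The sphere covering inequality of Gui and Moradifam \cite{GM2018} compares two solutions and yields symmetry up to mass $16\pi$. These methods were applied to systems of Toda type in \cite{GJM2018,BJJLL2022}. There the off-diagonal coefficients are nonpositive, so each component is a subsolution of a scalar Liouville equation. Under \eqref{eq:H1} the inequality goes the other way.

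Our aim is to classify the solutions of \eqref{eq:system} in the whole range up to the mass of two bubbles. We assume that
\begin{equation*}\tag{L}\label{eq:L}
A\text{ has exactly one positive eigenvalue.}
\end{equation*}
For $N=2$ this means $\det A<0$. For every $N$ it follows from the strong interaction condition used in the degree theory of Lin and Zhang \cite{LZ2011}; see Remark~\ref{rem:H2}.

Put $\gamma_i=2+\beta_i$, $m=A\sigma$, $\one=(1,\ldots,1)$ and
\[
\Lambda_J^\beta(\sigma)=2\sum_{i\in J}\gamma_i\sigma_i-\sum_{i,j\in J}a_{ij}\sigma_i\sigma_j .
\]
The radial mass surface $\Gamma_\beta$ consists of the positive vectors $\sigma$ with $\Lambda_I^\beta(\sigma)=0$ and $\Lambda_J^\beta(\sigma)>0$ for $\varnothing\ne J\subsetneq I$. We measure total mass with weights from the set
\begin{equation}\label{eq:weights}
\cC(A)=\Bigl\{c\in(0,\infty)^N:\ \sum_{i,j}c_ia_{ij}y_iy_j\le(c\cdot y)^2\ \text{ for all }y\in[0,\infty)^N\Bigr\},
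\end{equation}
and our mass condition is
\begin{equation*}\tag{M}\label{eq:M}
c\cdot\sigma\le8\quad\text{for some }c\in\cC(A).
\end{equation*}
The simplest element of $\cC(A)$ is $a_*\one$, where
\[
a_*=\max\Bigl\{y\cdot Ay:\ y_i\ge0,\ \sum_iy_i=1\Bigr\}.
\]
Hence \eqref{eq:M} holds whenever $\sum_i\sigma_i\le8/a_*$. The number $4/a_*$ is the least total mass of a nonzero vector $\sigma\ge0$ with $\Lambda_I^0(\sigma)=0$, which is the Pohozaev identity of a regular bubble.

Let $\xi=A^{-1}\one$. We call a solution \emph{exceptional} if $\beta=(2,\ldots,2)$, all $\xi_i$ are positive and, with $z=x_1+\mathrm ix_2$,
\begin{equation}\label{eq:exceptional}
u_i(z)=\log\frac{32\,\xi_i\lambda^2}{(1+\lambda^2|z^2-z_0|^2)^2}
\qquad\text{for some }\lambda>0,\ z_0\in\mathbb C .
\end{equation}
The linearized system at a solution $u$ is
\begin{equation}\label{eq:linearized}
-\Delta\phi_i=\sum_j a_{ij}|x|^{\beta_j}\e^{u_j}\phi_j\quad\text{in }\R^2 .
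\end{equation}
The dilations $u_i(\lambda x)+\gamma_i\log\lambda$ produce the bounded solution $Z_i=x\cdot\nabla u_i+\gamma_i$.

\begin{theorem}\label{thm:radial}
Assume \eqref{eq:H1} and \eqref{eq:L}, and let $\beta\in[0,\infty)^N\setminus\{0\}$. If a solution of \eqref{eq:system}--\eqref{eq:mass} satisfies \eqref{eq:M} and is not exceptional, then
\[
u_i=u_i(|x|),\qquad \sigma\in\Gamma_\beta,\qquad
\{\phi\in L^\infty:\phi\text{ solves }\eqref{eq:linearized}\}=\Span\{Z\}.
\]
It is determined by $\beta$ and $\sigma$ up to dilation.
\end{theorem}

The threshold is sharp for every such matrix with $\xi>0$. In that case the solutions \eqref{eq:exceptional} have total mass exactly $8/a_*$, and they are nonradial when $z_0\ne0$. For the same matrices, \eqref{eq:M} holds on a nonempty open part of $\Gamma_\beta$ for every $\beta\in[0,2)^N$. Both facts are checked in Remark~\ref{rem:sharp}.

Without any sign condition on the exponents we obtain the following structure.

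\begin{theorem}\label{thm:signed}
Assume \eqref{eq:H1} and \eqref{eq:L}, and let $\beta\in(-2,\infty)^N$. If a solution of \eqref{eq:system}--\eqref{eq:mass} satisfies \eqref{eq:M} and is not exceptional, then either it is radial or, after a rotation,
\[
u_i(r,\theta)=u_i(r,-\theta),\qquad \partial_\theta u_i(r,\theta)<0
\qquad(r>0,\ 0<\theta<\pi,\ i\in I).
\]
\end{theorem}

When the entries of $A$ are comparable, \eqref{eq:M} is automatic and the classification is complete.

\begin{corollary}\label{cor:all-masses}
Assume \eqref{eq:H1} and \eqref{eq:L}, and let $\beta\in[0,\infty)^N\setminus\{0\}$. The conclusions of Theorem~\ref{thm:radial} hold for every finite-mass solution in each of the following cases:
\begin{enumerate}
\item[(i)] $2+\beta_i\le4\min_{j,k}a_{jk}/a_*$ for all $i$;
\item[(ii)] $A=\begin{pmatrix}1&b\\b&1\end{pmatrix}$ with $b>1$, and $2+\beta_i\le\dfrac{16(b+1)}{b^2+3b+4}$ for $i=1,2$.
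\end{enumerate}
\end{corollary}

For $b=2$, case (ii) covers $0\le\beta_i\le10/7$. As $b\downarrow1$, the bound on $\beta_i$ tends to the optimal value $2$.

The method also applies to the Dirichlet problem
\begin{equation}\label{eq:dirichlet}
-\Delta u_i=\sum_ja_{ij}\rho_j\frac{h_j\e^{u_j}}{\int_\Omega h_j\e^{u_j}}\quad\text{in }\Omega,
\qquad u_i=0\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega$ is a smooth, bounded, simply connected domain and $\rho_i>0$. The weights $h_i$ are H\"older continuous on $\overline\Omega$. Outside a finite subset of $\Omega$ they are positive, of class $C^2$ and satisfy $\Delta\log h_i\ge0$. Thus each component may carry its own positive singular sources. For positive weights, existence and degree formulas for \eqref{eq:dirichlet} were obtained in \cite{CSW1997,LZ2011}. For $c\in\cC(A)$, consider the condition
\begin{equation*}\tag{D}\label{eq:D}
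\text{there is a symmetric matrix }B\text{ with }B\succeq0,\ B\succeq A\text{ and }b_{ii}\le c_i\ (i\in I),
\end{equation*}
where $\succeq$ is the order of quadratic forms.

\begin{theorem}\label{thm:dirichlet}
Assume \eqref{eq:H1} and let $c\in\cC(A)$ satisfy \eqref{eq:D}. If $c\cdot\rho<8\pi$, then \eqref{eq:dirichlet} has exactly one solution, and this solution is nondegenerate. Condition \eqref{eq:D} holds for every $c\in\cC(A)$ if $A$ satisfies \eqref{eq:L} or is positive definite, and in particular if $N=2$.
\end{theorem}

For these matrices we obtain unique solvability whenever $\sum_i\rho_i<8\pi/a_*$. This bound on the total mass cannot be raised, because on a disk with $h_i=1$ a solution exists only if $\rho\cdot A\rho<8\pi\sum_i\rho_i$ \cite{CSW1997}. For any other matrix one may take for $B$ the positive spectral part of $A$, with $c=(\max_jb_{jj})\one$. In contrast with the scalar case, uniqueness does not extend to all subcritical masses; see Example~\ref{ex:nonunique}.

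Theorem~\ref{thm:radial} does not contain the results of \cite{CLZ2026}, which allow every matrix satisfying \eqref{eq:H1} and masses near any compact subset of $\Gamma_0$. We do not decide here whether \eqref{eq:L} can be removed, nor what happens for $\beta\in[0,2)^N$ when \eqref{eq:M} fails.

The proofs start from the densities $f_i=|x|^{\beta_i}\e^{u_i}$. Although no single one need be a subsolution, the total density $f=\sum_ic_if_i$ satisfies $-\Delta\log f\le f$. Two solutions give two such functions $f$ and $g$. The sphere covering inequality does not apply to them, since it requires their defects to be ordered. We prove instead that
\begin{equation}\label{eq:preview}
\min_{t\in\R}\int_\Omega\frac{f-g}{\log f-\log g}\,(\phi-t)^2\dd x\le\int_\Omega|\nabla\phi|^2\dd x,
\qquad\phi\in H_0^1(\Omega),
\end{equation}
for any two subsolutions of mass at most $8\pi$, with no relation between them. For $f=g$ this is essentially the eigenvalue estimate behind \cite{Suzuki1992,CCL2003,BJL2019}. The comparison model, a pair of complementary spherical caps, is taken from \cite{GM2018}.

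Under \eqref{eq:L}, inequality \eqref{eq:preview} implies that the difference between a solution and its reflection cannot change sign in a half-plane, provided the line of reflection bisects the mass. The difference must then vanish. Comparison with a reflection below the mass $16\pi$ also follows \cite{GM2018}. The same sign property applies to the angular derivative and to odd solutions of \eqref{eq:linearized}. These are then excluded by a half-plane form of the integral identity in \cite[Lemma~5.2]{CLZ2026}.

Section~\ref{sec:scalar} lists the known results that we use and proves \eqref{eq:preview}. Section~\ref{sec:system} transfers it to systems. Section~\ref{sec:rigidity} contains the proofs of Theorems~\ref{thm:radial} and~\ref{thm:signed} and of Corollary~\ref{cor:all-masses}. Section~\ref{sec:dirichlet} treats the Dirichlet problem.

\section{A Poincar\'e inequality for two subsolutions}\label{sec:scalar}

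\subsection{Preliminary results}

The first two statements are due to Lin and Zhang \cite[Theorem~1.1, Lemmas~2.1 and~3.2]{LZ2014} and hold under \eqref{eq:H1}.

\begin{knownthm}\label{thm:LZ}
A positive vector $\sigma$ is the mass vector of a radial solution of \eqref{eq:system} exactly when $\sigma\in\Gamma_\beta$, and this radial solution is unique up to dilation. At such a solution, the bounded radial solutions of \eqref{eq:linearized} are the multiples of $Z$.
\end{knownthm}

\begin{knownthm}\label{thm:asymptotics}
Every solution of \eqref{eq:system}--\eqref{eq:mass} has $m_i>\gamma_i$ for all $i$. As $|x|\to\infty$,
\[
u_i(x)=-m_i\log|x|+O(1),\qquad \nabla u_i(x)=-m_i\frac{x}{|x|^2}+o(|x|^{-1}).
\]
\end{knownthm}

We need one case of the classification in \cite{PT2001}.

\begin{knownthm}\label{thm:PT}
If $-\Delta v=|z|^2\e^v$ in $\R^2$ and $|z|^2\e^v\in L^1(\R^2)$, then $\e^v=32\lambda^2(1+\lambda^2|z^2-z_0|^2)^{-2}$ for some $\lambda>0$ and $z_0\in\mathbb C$.
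\end{knownthm}

The last statement is the Alexandrov--Bol inequality \cite{Bandle1976,Suzuki1992,CCL2003}. A complete proof of this form is given in \cite[Proposition~2.1]{BCJL2023}.

\begin{knownthm}\label{thm:Bol}
Let $\Omega$ be smooth, bounded and simply connected. Let $f\in C^2(\overline\Omega)$ be positive, with $-\Delta\log f\le f$ and $\int_\Omega f\le8\pi$. Then every smooth open set $\omega\Subset\Omega$, not necessarily connected or simply connected, satisfies
\begin{equation}\label{eq:Bol}
\Bigl(\int_{\partial\omega}\sqrt f\dd S\Bigr)^2\ge\frac12\Bigl(\int_\omega f\Bigr)\Bigl(8\pi-\int_\omega f\Bigr).
\end{equation}
\end{knownthm}

We record two standard facts about a solution of \eqref{eq:system}--\eqref{eq:mass}. The interior gradient estimate for $u_i-u_i(0)$ on $B_{|x|/2}(x)$ gives
\begin{equation}\label{eq:origin}
|x||\nabla u_i(x)|\to0\qquad(x\to0).
\end{equation}
Next, write $A^{-1}=(a^{ij})$ and $f_i=|x|^{\beta_i}\e^{u_i}$. The vector field
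\[
\sum_{i,j}a^{ij}\Bigl[(x\cdot\nabla u_i)\nabla u_j-\frac12(\nabla u_i\cdot\nabla u_j)x\Bigr]+x\sum_if_i
\]
has divergence $\sum_i\gamma_if_i$ off the origin. Integrating over annuli and using \eqref{eq:origin} and Theorem~\ref{thm:asymptotics}, we obtain the Pohozaev identity
\begin{equation}\label{eq:pohozaev}
\sigma\cdot A\sigma=2\gamma\cdot\sigma .
\end{equation}

\subsection{Level sets}

In the rest of this section and in Section~\ref{sec:system}, $\Omega$ is a smooth, bounded, simply connected domain with Dirichlet Green function $G$. For $r,r'\in L^p(\Omega)$, $p>1$, we write
\[
Gr(x)=\int_\Omega G(x,y)r(y)\dd y,\qquad
\cE(r,r')=\int_\Omega r\,Gr'=\int_\Omega\nabla Gr\cdot\nabla Gr'.
\]
Recall that $Gr\in H_0^1(\Omega)\cap C(\overline\Omega)$.

\begin{definition}
A \emph{density} is a locally H\"older continuous function $f\ge0$ on $\Omega$ which belongs to $L^p(\Omega)$ for some $p>1$ and is positive and of class $C^2$ outside a finite set. It is a \emph{subsolution} if $-\Delta\log f\le f$ outside that set. A subsolution is \emph{strict} if this inequality is strict on a dense open set.
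\end{definition}

Let $f$ be a subsolution with $\int_\Omega f\le8\pi$. We add a point $*$ to $\Omega$ and define the probability measure
\[
\mu_f=\frac{f}{8\pi}\dd x+\Bigl(1-\frac1{8\pi}\int_\Omega f\Bigr)\delta_* .
\]
Given $\phi\in C_c^\infty(\Omega)$, set $\phi(*)=0$ and
\[
\nu_f(\tau)=\mu_f(\{\phi>\tau\}),\qquad J(\tau)=\int_{\{\phi=\tau\}}|\nabla\phi|\dd S .
\]

\begin{lemma}\label{lem:level}
In this setting the following assertions hold.
\begin{enumerate}
\item[(i)] For almost every $\tau\in(\min\phi,\max\phi)$,
\begin{equation}\label{eq:level}
\frac{\mathrm d}{\mathrm d\tau}\log\frac{1-\nu_f(\tau)}{\nu_f(\tau)}\ge\frac{4\pi}{J(\tau)}.
\end{equation}
\item[(ii)] If $M=\int_\Omega f<8\pi$, then $Gf\le2M/(8\pi-M)$ in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that \eqref{eq:Bol} holds for $f$. Choose a smooth simply connected $\Omega'$ with $\omega\Subset\Omega'\Subset\Omega$, so that $\int_{\Omega'}f<8\pi$. We have $Gf\in C^2(\Omega)$. The function $v=\log f-Gf$ is continuous with values in $[-\infty,\infty)$ and is subharmonic outside a finite set. It is therefore subharmonic in $\Omega$, and its radial mollifications $v_\delta$ decrease to $v$. The functions $f_\delta=\e^{v_\delta+Gf}$ satisfy
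\[
-\Delta\log f_\delta\le f\le f_\delta
\]
and converge uniformly to $f$ on $\overline{\Omega'}$ by Dini's theorem. We apply Theorem~\ref{thm:Bol} to $f_\delta$ and let $\delta\downarrow0$.

(i) By Sard's theorem we may assume that $\tau$ is a regular value. Then $\tau\ne0$, $0<\nu_f(\tau)<1$ and $0<J(\tau)<\infty$. If $\tau>0$, take $\omega=\{\phi>\tau\}$, which has mass $8\pi\nu_f(\tau)$. If $\tau<0$, take $\omega=\{\phi<\tau\}$, which has mass $8\pi(1-\nu_f(\tau))$. In both cases the coarea formula, the Cauchy--Schwarz inequality and \eqref{eq:Bol} give
\[
-8\pi\nu_f'\,J=\Bigl(\int_{\partial\omega}\frac f{|\nabla\phi|}\dd S\Bigr)\Bigl(\int_{\partial\omega}|\nabla\phi|\dd S\Bigr)
\ge32\pi^2\nu_f(1-\nu_f).
\]
This is \eqref{eq:level}.

(ii) The same computation applies to $\phi=G(x_0,\cdot)$ and $\tau>0$, with $J=1$ and $\nu_f(0)=M/(8\pi)$. It gives $\nu_f(\tau)\le M\e^{-4\pi\tau}/(8\pi-M)$. The assertion follows from $Gf(x_0)=8\pi\int_0^\infty\nu_f\dd\tau$.
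\end{proof}

\subsection{The logarithmic mean}

For $f,g\ge0$ let
\[
\cL(f,g)=\int_0^1f^\theta g^{1-\theta}\dd\theta .
\]
Thus $\cL(f,f)=f$, $\cL(f,g)\le(f+g)/2$, and $f-g=\cL(f,g)\log(f/g)$ for positive arguments. For $y\ge0$, Young's inequality gives
\[
f^\theta g^{1-\theta}\le\theta\e^{-(1-\theta)y}f+(1-\theta)\e^{\theta y}g .
\]
Multiplying by $y$ and integrating by parts in $\theta$, we find
\begin{equation}\label{eq:tangent}
y\,\cL(f,g)\le P_1(y)f+P_2(y)g,\qquad\text{with equality if }f=\e^yg,
\end{equation}
where
\[
P_1(y)=\int_0^1(1-\e^{-\theta y})\dd\theta,\qquad P_2(y)=\int_0^1(\e^{\theta y}-1)\dd\theta .
\]
Both $P_1$ and $P_2$ are nonnegative and increasing on $[0,\infty)$. This will allow us to estimate $f$ and $g$ separately.

\begin{theorem}\label{thm:poincare}
Let $f,g$ be subsolutions with $M=\max\{\int_\Omega f,\int_\Omega g\}\le8\pi$, and put $V=\cL(f,g)$. Then
\begin{equation}\label{eq:poincare}
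\min_{t\in\R}\int_\Omega V(\phi-t)^2\le\frac M{8\pi}\int_\Omega|\nabla\phi|^2
\qquad\text{for all }\phi\in H_0^1(\Omega).
\end{equation}
If $f$ is strict, the inequality is strict for every nonzero $\phi\in H_0^1(\Omega)\cap C(\overline\Omega)$.
\end{theorem}

\begin{proof}
Multiplication by $8\pi/M\ge1$ preserves subsolutions and strict subsolutions, so we may assume $M=8\pi$. Since $V\in L^p$ for some $p>1$, it is enough to prove \eqref{eq:poincare} for $\phi\in C_c^\infty(\Omega)$.

Let $t$ be a median of $\phi$ for the probability measure $(\mu_f+\mu_g)/2$. We shall show that
\begin{equation}\label{eq:half}
\int_{\{\phi>t\}}V(\phi-t)^2\dd x\le\int_{\{\phi>t\}}|\nabla\phi|^2\dd x .
\end{equation}
Adding the same estimate for $-\phi$ and $-t$ then gives \eqref{eq:poincare}. We may assume $t<T:=\max\phi$.

\medskip\noindent\emph{Step 1. Decay of the distribution functions.}
The numbers $\nu_f(t)$ and $\nu_g(t)$ are positive and their sum is at most $1$. Let $\chi(s)=1/(1+\e^s)$. Since $\chi(-k)+\chi(k)=1$, there is $k\in\R$ with $\nu_f(t)\le\chi(-k)$ and $\nu_g(t)\le\chi(k)$. Exchanging $f$ and $g$ in the proof of \eqref{eq:half} if necessary, we take $k\ge0$. Put
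\[
s(\tau)=\int_t^\tau\frac{4\pi}{J(\tau')}\dd\tau' .
\]
The function differentiated in \eqref{eq:level} is finite and nondecreasing on $[t,T)$, so its increments dominate the integral of its derivative. Hence $s$ is finite, continuous and strictly increasing on $[t,T)$, and
\[
\nu_f(\tau)\le\chi(s(\tau)-k),\qquad\nu_g(\tau)\le\chi(s(\tau)+k).
\]
Fix $\varepsilon>0$ and set
\[
F_1(s)=-\chi'(s-k-\varepsilon),\qquad F_2(s)=-\chi'(s+k+\varepsilon).
\]
As $\chi$ is decreasing and $\chi(s)\le\e^\varepsilon\chi(s+\varepsilon)$, we get
\begin{equation}\label{eq:tails}
\nu_f(\tau)\le\e^\varepsilon\int_{s(\tau)}^\infty F_1,\qquad
\nu_g(\tau)\le\e^\varepsilon\int_{s(\tau)}^\infty F_2\qquad(t\le\tau<T).
\end{equation}

\medskip\noindent\emph{Step 2. The comparison function.}
Let $W=\log(F_1/F_2)$. The function $\chi'$ is even and $(\log(-\chi'))'=2\chi-1$. Therefore $W(0)=0$ and
\begin{equation}\label{eq:W}
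W'(s)=2\chi(s-k-\varepsilon)-2\chi(s+k+\varepsilon)=2\int_s^\infty(F_1-F_2)>0 .
\end{equation}
In particular, $W$ is nonnegative, increasing and bounded on $[0,\infty)$. Put $Y(\tau)=W(s(\tau))$, extended by continuity to $\tau=T$.

The functions $P_1(W)$ and $P_2(W)$ are nonnegative and increasing. Thus \eqref{eq:tails} and the layer cake formula give, for $t<\tau<T$,
\[
\int_{\{\phi>\tau\}}\bigl[P_1(Y(\phi))f+P_2(Y(\phi))g\bigr]\dd x
\le8\pi\e^\varepsilon\int_{s(\tau)}^\infty\bigl[P_1(W)F_1+P_2(W)F_2\bigr].
\]
By \eqref{eq:tangent}, the left integrand is at least $V\,Y(\phi)$. By the equality case, the right integrand is $W\cL(F_1,F_2)=F_1-F_2$. Using \eqref{eq:W}, we conclude that for almost every $\tau\in(t,T)$,
\begin{equation}\label{eq:flux}
\int_{\{\phi>\tau\}}V\,Y(\phi)\dd x\le4\pi\e^\varepsilon W'(s(\tau))=\e^\varepsilon J(\tau)Y'(\tau).
\end{equation}

\medskip\noindent\emph{Step 3. Proof of \eqref{eq:half}.}
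We have $Y(t)=0$ and $Y'>0$ almost everywhere. On $\{\phi>t\}$, the Cauchy--Schwarz inequality yields
\[
(\phi-t)^2\le Y(\phi)\int_t^\phi\frac{\mathrm d\tau}{Y'(\tau)} .
\]
By Fubini's theorem, \eqref{eq:flux} and the coarea formula,
\[
\int_{\{\phi>t\}}V(\phi-t)^2
\le\int_t^T\frac1{Y'(\tau)}\Bigl(\int_{\{\phi>\tau\}}V\,Y(\phi)\Bigr)\dd\tau
\le\e^\varepsilon\int_t^TJ\dd\tau
=\e^\varepsilon\int_{\{\phi>t\}}|\nabla\phi|^2 .
\]
Letting $\varepsilon\downarrow0$ proves \eqref{eq:half}.

\medskip\noindent\emph{Step 4. The strict inequality.}
Suppose that $f$ is strict and that equality holds in \eqref{eq:poincare} for a nonzero $\phi\in H_0^1(\Omega)\cap C(\overline\Omega)$. The minimum is attained at $t_0=\int V\phi/\int V$. Let $S$ be a finite set outside which $f$ and $g$ are positive and of class $C^2$. Let $O\subset\Omega\setminus S$ be a dense open set on which $-\Delta\log f<f$.

Take $\zeta\in C_c^\infty(O)$ with $\int\zeta=0$. For small $|\delta|$, the function $f+\delta\zeta$ is a subsolution with the same mass as $f$. By \eqref{eq:poincare}, the differentiable function
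\[
\delta\longmapsto\min_t\int_\Omega\cL(f+\delta\zeta,g)(\phi-t)^2
\]
has a local maximum at $0$. Hence $\int\partial_1\cL(f,g)(\phi-t_0)^2\zeta=0$. It follows that $\partial_1\cL(f,g)(\phi-t_0)^2$ equals a single constant on $O$, and by continuity on $\Omega\setminus S$. The function $\phi-t_0$ changes sign on this connected set, so the constant is zero. Since $\partial_1\cL>0$, the function $\phi$ is constant, a contradiction.
\end{proof}

\begin{corollary}\label{cor:dual}
In the setting of Theorem~\ref{thm:poincare}, let $r$ satisfy $|r|\le CV$ and $\int_\Omega r=0$. Then
\begin{equation}\label{eq:dual}
\cE(r,r)\le\frac M{8\pi}\int_\Omega\frac{r^2}V .
\end{equation}
The inequality is strict if $f$ is strict and $r\ne0$.
\end{corollary}

\begin{proof}
For $\phi=Gr$ and every $t\in\R$,
\[
\int|\nabla\phi|^2=\cE(r,r)=\int r(\phi-t)\le\Bigl(\int\frac{r^2}V\Bigr)^{1/2}\Bigl(\int V(\phi-t)^2\Bigr)^{1/2}.
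\]
Minimize in $t$ and apply Theorem~\ref{thm:poincare}.
\end{proof}

\section{The total density of a system}\label{sec:system}

\subsection{Two consequences of the choice of weights}

The definition \eqref{eq:weights} is designed for the following computation.

\begin{lemma}\label{lem:total}
Let $c\in\cC(A)$, and let $f_1,\ldots,f_N$ be positive $C^2$ functions on an open set, with
\begin{equation}\label{eq:subsystem}
-\Delta\log f_i\le\sum_ja_{ij}f_j\qquad(i\in I).
\end{equation}
Then $f=\sum_ic_if_i$ satisfies
\begin{equation}\label{eq:defect}
f+\Delta\log f\ge\sum_i\frac{c_if_i}f\Bigl|\nabla\log\frac{f_i}f\Bigr|^2\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The numbers $p_i=c_if_i/f$ have sum $1$, and $\nabla\log f=\sum_ip_i\nabla\log f_i$. Differentiating again gives
\[
\Delta\log f=\sum_ip_i\Delta\log f_i+\sum_ip_i|\nabla\log f_i-\nabla\log f|^2 .
\]
The first sum is at least $-f^{-1}\sum_{i,j}c_ia_{ij}f_if_j$, which is at least $-f$ by \eqref{eq:weights}.
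\end{proof}

The same weights control the quadratic form of $A$ on vectors of arbitrary sign.

\begin{lemma}\label{lem:matrix}
Assume \eqref{eq:H1} and let $c\in\cC(A)$. If \eqref{eq:L} holds, then \eqref{eq:D} holds with a matrix $B=\ell\ell^{T}$ of rank one. If $A$ is positive definite, then \eqref{eq:D} holds with $B=A$.
\end{lemma}

\begin{proof}
Taking a coordinate vector in \eqref{eq:weights} gives $a_{ii}\le c_i$, which proves the second assertion.

For the first, let $\widetilde A$ have entries $a_{ij}/\sqrt{c_ic_j}$. For $q\in[0,\infty)^N$, condition \eqref{eq:weights} with $y_i=q_i/c_i$ gives
\[
q\cdot\widetilde Aq\le\sum_{i,j}\frac{a_{ij}}2\Bigl(\frac1{c_i}+\frac1{c_j}\Bigr)q_iq_j\le\Bigl(\sum_iq_i\Bigr)^2 .
\]
Let $p$ maximize $q\cdot\widetilde Aq$ on the unit simplex, and let $\alpha\in(0,1]$ be the maximum. Differentiating towards each vertex, we find $0\le(\widetilde Ap)_i\le\alpha$.

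By Sylvester's law of inertia, $\widetilde A$ has exactly one positive eigenvalue. Since $p\cdot\widetilde Ap>0$, its quadratic form is nonpositive on $\{q:q\cdot\widetilde Ap=0\}$. Applying this to $q-\alpha^{-1}(q\cdot\widetilde Ap)p$ gives
\begin{equation}\label{eq:reverse}
q\cdot\widetilde Aq\le\frac{(q\cdot\widetilde Ap)^2}{p\cdot\widetilde Ap}\qquad(q\in\R^N).
\end{equation}
Thus $\ell_i=\sqrt{c_i/\alpha}\,(\widetilde Ap)_i$ satisfies $\ell\ell^T\succeq A$ and $\ell_i^2\le\alpha c_i\le c_i$.
\end{proof}

\begin{remark}\label{rem:H2}
The strong interaction condition (H2) of \cite{LZ2011} requires $a^{ii}\le0$, $a^{ij}\ge0$ for $i\ne j$, and $\sum_ja^{ij}\ge0$. Together with \eqref{eq:H1} it implies \eqref{eq:L}. Indeed, $y_i:=a_{iN}>0$ for $i<N$ by \cite[Lemma~2.1]{LZ2011}. The matrix $A'=(a^{ij})_{i,j<N}$ satisfies $(A'y)_i=-a^{iN}a_{NN}\le0$. Hence, for $q\in\R^{N-1}$,
\[
q\cdot A'q=\sum_{i<N}\frac{(A'y)_i}{y_i}q_i^2-\sum_{i<j<N}a^{ij}y_iy_j\Bigl(\frac{q_i}{y_i}-\frac{q_j}{y_j}\Bigr)^2\le0 .
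\]
So $A^{-1}$, and therefore $A$, has at most one positive eigenvalue. It has one because $\one\cdot A\one>0$.
\end{remark}

\subsection{Coercivity and a sign property}

Fix $c\in\cC(A)$. Let $(f_i)$ and $(g_i)$ be two families of densities on $\Omega$, each satisfying \eqref{eq:subsystem} outside a finite set. By Lemma~\ref{lem:total}, the total densities $f=\sum_ic_if_i$ and $g=\sum_ic_ig_i$ are subsolutions. Set
\[
M=\max\Bigl\{\int_\Omega f,\int_\Omega g\Bigr\},\qquad V_i=\cL(f_i,g_i),\qquad V=\cL(f,g).
\]
H\"older's inequality gives $\sum_ic_if_i^\theta g_i^{1-\theta}\le f^\theta g^{1-\theta}$, and so
\begin{equation}\label{eq:holder}
\sum_ic_iV_i\le V .
\end{equation}
On bounded continuous maps $\Omega\to\R^N$ we define the symmetric bilinear form
\[
Q(w,w')=\sum_i\int_\Omega V_iw_iw_i'-\sum_{i,j}a_{ij}\,\cE(V_iw_i,V_jw_j').
\]

\begin{proposition}\label{prop:system}
Assume \eqref{eq:H1} and $M\le8\pi$, and let $w:\Omega\to\R^N$ be bounded and continuous.
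\begin{enumerate}
\item[(i)] If \eqref{eq:D} holds and $\int_\Omega V_iw_i=0$ for every $i$, then
\[
Q(w,w)\ge\Bigl(1-\frac M{8\pi}\Bigr)\sum_i\int_\Omega V_iw_i^2 .
\]
\item[(ii)] Suppose that \eqref{eq:L} holds, and that $M<8\pi$ or $f$ is strict. If
\begin{equation}\label{eq:integral-system}
w_i=\sum_ja_{ij}\,G(V_jw_j)\qquad(i\in I)
\end{equation}
and $w\not\equiv0$, then the components of $w$ are all positive in $\Omega$ or all negative in $\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ be as in \eqref{eq:D}, and write $B=\sum_k\ell^k(\ell^k)^T$. For a bounded continuous map $v$, put $r_k=\sum_i\ell_i^kV_iv_i$. The Gram matrix $(\cE(V_iv_i,V_jv_j))$ and the matrix $B-A$ are positive semidefinite, so
\begin{equation}\label{eq:gram}
\sum_{i,j}a_{ij}\,\cE(V_iv_i,V_jv_j)\le\sum_k\cE(r_k,r_k).
\end{equation}
Since $|b_{ij}|\le\sqrt{c_ic_j}$, the Cauchy--Schwarz inequality and \eqref{eq:holder} give
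\begin{equation}\label{eq:pointwise}
\sum_kr_k^2\le\Bigl(\sum_i\sqrt{c_i}\,V_i|v_i|\Bigr)^2\le V\sum_iV_iv_i^2 .
\end{equation}

(i) Take $v=w$. Each $r_k$ has integral zero, and the assertion follows from \eqref{eq:gram}, \eqref{eq:dual} and \eqref{eq:pointwise}.

(ii) By Lemma~\ref{lem:matrix} we may take $B=\ell\ell^T$, so there is a single function $r=\sum_i\ell_iV_iv_i$. We claim that
\begin{equation}\label{eq:codim-one}
Q(v,v)>0\qquad\text{whenever }v\not\equiv0\text{ and }\int_\Omega r=0 .
\end{equation}
If $r=0$, this follows from \eqref{eq:gram}. Otherwise Corollary~\ref{cor:dual} gives $\cE(r,r)<\int r^2/V$, and we use \eqref{eq:gram} and \eqref{eq:pointwise}.

Split $w=w^+-w^-$ componentwise. Equation \eqref{eq:integral-system} implies $Q(w,\cdot)=0$. Since $w_i^+w_i^-=0$, $G>0$ and $a_{ij}\ge0$,
\[
Q(w^+,w^+)=Q(w^-,w^-)=Q(w^+,w^-)=-\sum_{i,j}a_{ij}\,\cE(V_iw_i^+,V_jw_j^-)\le0 .
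\]
Thus $Q(v,v)=(s+t)^2Q(w^+,w^-)\le0$ for $v=sw^++tw^-$. If $w^+$ and $w^-$ were both nonzero, they would span a plane. This plane would contain a nonzero $v$ with $\int r=0$, contradicting \eqref{eq:codim-one}.

We may therefore assume $w\ge0$. By \eqref{eq:integral-system}, $w_i>0$ in $\Omega$ as soon as $a_{ij}>0$ and $w_j\not\equiv0$ for some $j$. Irreducibility shows that every component is positive.
\end{proof}

\section{Radial symmetry and nondegeneracy}\label{sec:rigidity}

In this section $A$ satisfies \eqref{eq:H1} and \eqref{eq:L}, and $u$ is a solution of \eqref{eq:system}--\eqref{eq:mass}. Until the end of the proof of Theorem~\ref{thm:radial}, we assume that $u$ is not exceptional and fix $c\in\cC(A)$ with $c\cdot\sigma\le8$. We write
\[
f_i=|x|^{\beta_i}\e^{u_i},\qquad f=\sum_ic_if_i,\qquad\text{so that}\quad\int_{\R^2}f=2\pi\,c\cdot\sigma\le16\pi .
\]
Off the origin, \eqref{eq:subsystem} holds with equality.

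\subsection{The system in a half-plane}

We begin with the case of equality in \eqref{eq:M}.

\begin{lemma}\label{lem:strict}
If $c\cdot\sigma=8$, then $-\Delta\log f<f$ on a dense open subset of $\R^2\setminus\{0\}$.
\end{lemma}

\begin{proof}
Solutions of analytic elliptic systems are real analytic \cite{Morrey1958}. Hence the nonnegative function $f+\Delta\log f$ is real analytic on $\R^2\setminus\{0\}$. If the assertion fails, this function vanishes identically. By \eqref{eq:defect}, $f_i=\eta_if$ with constants $\eta_i>0$. Since the $u_i$ are bounded near the origin, all $\beta_i$ are equal. Moreover,
\[
f=-\Delta\log f=-\Delta\log f_i=(A\eta)_if ,
\]
so $\eta=\xi$. As $\int f=16\pi$, we have $\sigma=8\xi$, and \eqref{eq:pohozaev} gives $\beta_i=2$. The function $v=u_i-\log\xi_i$ does not depend on $i$ and solves $-\Delta v=|x|^2\e^v$. By Theorem~\ref{thm:PT}, $u$ is exceptional, a contradiction.
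\end{proof}

Let $H=\{x_2>0\}$, and let $\Phi:B_1\to H$ be a M\"obius map. We transport a density or source term $r$ to $|\Phi'|^2r\circ\Phi$, and a function $w$ to $w\circ\Phi$. This preserves masses, Green potentials, logarithmic means, the inequalities \eqref{eq:subsystem} and strictness.

By Theorem~\ref{thm:asymptotics}, the transported $f_i$ is bounded away from the two boundary points corresponding to $0$ and $\infty$. Near them it is $O(d^{\gamma_i-2})$ and $O(d^{m_i-\gamma_i-2})$ respectively, where $d$ is the distance to the point. It therefore belongs to $L^p(B_1)$ for some $p>1$, and Section~\ref{sec:system} applies on $H$.

From now on in this section, $G$ is the Green function of $H$. Suppose that $w\in C^2(H)\cap C(\overline H\setminus\{0\})$ is bounded and vanishes on $\partial H\setminus\{0\}$, and that $\Delta w$ is transported to a function in $L^p(B_1)$, $p>1$. Then
\begin{equation}\label{eq:representation}
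w=G(-\Delta w).
\end{equation}
Indeed, on the disk the difference is a bounded harmonic function which vanishes at all but two boundary points.

\begin{proposition}\label{prop:reflection}
\begin{enumerate}
\item[(i)] After a rotation, $u$ is even in $x_2$.
\item[(ii)] Suppose that $u$ is even in $x_2$. Let $w$ be bounded, odd in $x_2$, of class $C^2$ off the origin and a solution of \eqref{eq:linearized} there. Then $w\equiv0$, or its components are all positive in $H$, or they are all negative in $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By the intermediate value theorem, some line through the origin bisects the measure $f\dd x$. We rotate it to $\partial H$. Put
\[
\bar x=(x_1,-x_2),\qquad g_i(x)=f_i(\bar x),\qquad w_i(x)=u_i(x)-u_i(\bar x).
\]
Both total densities have mass $M=\pi\,c\cdot\sigma\le8\pi$ on $H$. If $M=8\pi$, then $f$ is strict by Lemma~\ref{lem:strict}.

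Theorem~\ref{thm:asymptotics} shows that $w$ is bounded. It vanishes on $\partial H$, and $w_i=\log(f_i/g_i)$, so $f_i-g_i=V_iw_i$. Thus \eqref{eq:representation} gives \eqref{eq:integral-system}. On the other hand,
\[
\sum_ic_i\int_HV_iw_i=\int_Hf-\int_Hg=0 .
\]
The components of $w$ cannot all have the same strict sign, and Proposition~\ref{prop:system}(ii) gives $w\equiv0$.

(ii) Here $\int_Hf=\pi\,c\cdot\sigma$ by symmetry. We use \eqref{eq:representation}, Lemma~\ref{lem:strict} and Proposition~\ref{prop:system}(ii) with $g_i=f_i$, so that $V_i=f_i$.
\end{proof}

The sign of the exponents enters only in the next lemma.

\begin{lemma}\label{lem:odd}
If $\beta\in[0,\infty)^N\setminus\{0\}$, every $w$ as in Proposition~\ref{prop:reflection}(ii) vanishes identically.
\end{lemma}

\begin{proof}
The densities $f_i$ are bounded, so $u\in C^1(\R^2)$. The functions $X_i=\partial_{x_2}u_i$ are bounded by Theorem~\ref{thm:asymptotics} and vanish on $\partial H$. In $H$ they satisfy
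\[
-\Delta X_i=\sum_ja_{ij}(f_jX_j+k_j),\qquad k_j=\beta_j\frac{x_2}{|x|^2}f_j .
\]
Since $k_j=O(|x|^{-1})$ near the origin and $k_j=O(f_j)$ for $|x|\ge1$, formula \eqref{eq:representation} applies to $X_i$. It also gives $w_j=\sum_ia_{ji}G(f_iw_i)$. By the symmetry of $A$ and $G$,
\[
\sum_i\int_Hf_iw_iX_i=\sum_{i,j}a_{ij}\,\cE(f_iw_i,\,f_jX_j+k_j)=\sum_j\int_Hw_j(f_jX_j+k_j).
\]
Consequently
\[
\sum_j\beta_j\int_H\frac{x_2}{|x|^2}f_jw_j\dd x=0 .
\]
This is impossible if all components of $w$ have the same strict sign in $H$. Proposition~\ref{prop:reflection}(ii) gives $w\equiv0$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
By Proposition~\ref{prop:reflection}(i), we may assume that $u$ is even in $x_2$. Then $\partial_\theta u$ is odd in $x_2$ and solves \eqref{eq:linearized} off the origin. It is bounded by \eqref{eq:origin} and Theorem~\ref{thm:asymptotics}. By Proposition~\ref{prop:reflection}(ii), either $\partial_\theta u\equiv0$ or all its components have the same strict sign in $H$. A rotation by $\pi$ reverses this sign.
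\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
Rotate $u$ as in the preceding proof. Lemma~\ref{lem:odd} gives $\partial_\theta u\equiv0$, so $u$ is radial. Theorem~\ref{thm:LZ} yields $\sigma\in\Gamma_\beta$ and uniqueness up to dilation.

Let $\phi$ be a bounded distributional solution of \eqref{eq:linearized}. It is continuous, and it is smooth off the origin. Since $u$ is radial, Lemma~\ref{lem:odd} applies to the odd part of $\phi$ with respect to any line through the origin. Thus $\phi$ is symmetric about every such line and is radial. By Theorem~\ref{thm:LZ}, it is a multiple of $Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all-masses}]
An invertible matrix cannot have all entries equal, so $\min_{j,k}a_{jk}<a_*$. In both cases we therefore have $\beta_i<2$, and no solution is exceptional. It remains to verify \eqref{eq:M}. Let $\gamma_+=\max_i\gamma_i$.

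(i) By \eqref{eq:pohozaev}, $(\min_{j,k}a_{jk})\sum_i\sigma_i\le2\gamma_+$. Hence $a_*\sum_i\sigma_i\le8$.

(ii) We may assume $\sigma_2\le\sigma_1$. Put $\kappa=(b^2+3b+4)/(4b+4)$ and $c=\kappa(1,b)$. Then
\[
(c\cdot y)^2-\sum_{i,j}c_ia_{ij}y_iy_j=\kappa\,\frac{b(b-1)}{4(b+1)}\bigl(y_1-(b+2)y_2\bigr)^2 ,
\]
so $c\in\cC(A)$. Furthermore,
\[
\sigma\cdot A\sigma-(\sigma_1+b\sigma_2)(\sigma_1+\sigma_2)=(b-1)\sigma_2(\sigma_1-\sigma_2)\ge0 .
\]
Together with \eqref{eq:pohozaev}, this gives $c\cdot\sigma\le2\kappa\gamma_+\le8$.
\end{proof}

\begin{remark}\label{rem:sharp}
Suppose that all components of $\xi=A^{-1}\one$ are positive. The argument for \eqref{eq:reverse} gives $y\cdot Ay\le(y\cdot\one)^2/(\xi\cdot\one)$, with equality at $y=\xi$. Hence
\[
1/a_*=\sum_i\xi_i=\sum_{i,j}a^{ij}.
\]
The functions \eqref{eq:exceptional} solve \eqref{eq:system} with $\sigma=8\xi$, so their total mass is $8/a_*$.

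Now let $\beta\in[0,2)^N$, $p=a_*\xi$ and $\sigma=2(\gamma\cdot p)\xi$. Then $\Lambda_I^\beta(\sigma)=0$ and $a_*\sum_i\sigma_i=2\gamma\cdot p<8$. For $\varnothing\ne J\subsetneq I$, put $s=\sum_{i\in J}p_i\in(0,1)$. Since $2\le\gamma_i<4$,
\[
\frac{a_*\Lambda_J^\beta(\sigma)}{4\,\gamma\cdot p}
\ge(1-s^2)\sum_{i\in J}\gamma_ip_i-s^2\sum_{i\notin J}\gamma_ip_i\ge2s(1-s)^2>0 .
\]
Thus $\sigma\in\Gamma_\beta$, and \eqref{eq:M} holds in a neighborhood of $\sigma$.
\end{remark}

\section{The Dirichlet problem}\label{sec:dirichlet}

For a solution $u\in C^2(\Omega)\cap C(\overline\Omega)$ of \eqref{eq:dirichlet}, put
\[
f_i=\rho_i\frac{h_i\e^{u_i}}{\int_\Omega h_i\e^{u_i}} .
\]
These are densities satisfying \eqref{eq:subsystem} outside a finite set. By Lemma~\ref{lem:total}, $f=\sum_ic_if_i$ is a subsolution of mass $c\cdot\rho$. The solution is called nondegenerate if the linearized problem
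\begin{equation}\label{eq:dirichlet-linearized}
-\Delta\phi_i=\sum_ja_{ij}f_j\Bigl(\phi_j-\frac1{\rho_j}\int_\Omega f_j\phi_j\Bigr),\qquad\phi_i\in H_0^1(\Omega),
\end{equation}
has only the zero solution.

\begin{proof}[Proof of Theorem~\ref{thm:dirichlet}]
The assertions about \eqref{eq:D} follow from Lemma~\ref{lem:matrix}. Let $M=c\cdot\rho<8\pi$.

\medskip\noindent\emph{Step 1. Existence.}
The map $(\mathcal Tu)_i=\sum_ja_{ij}Gf_j$ is continuous and compact on $C(\overline\Omega,\R^N)$. If $u=t\,\mathcal Tu$ with $0<t\le1$, then $u$ is a classical solution of \eqref{eq:dirichlet} with masses $t\rho$. Lemma~\ref{lem:level}(ii) gives
\[
0\le u_i\le\Bigl(\max_j\frac{a_{ij}}{c_j}\Bigr)\frac{2M}{8\pi-M}.
\]
By the Leray--Schauder theorem, $\mathcal T$ has a fixed point.

\medskip\noindent\emph{Step 2. Uniqueness.}
Let $u$ and $\widetilde u$ be solutions with densities $f_i$ and $g_i$. The function $w_i=\log(f_i/g_i)$ differs from $u_i-\widetilde u_i$ by a constant. Moreover, $V_iw_i=f_i-g_i$ has integral zero. Therefore
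\[
\sum_i\int_\Omega V_iw_i^2=\sum_i\int_\Omega V_iw_i\,(u_i-\widetilde u_i)=\sum_{i,j}a_{ij}\,\cE(V_iw_i,V_jw_j),
\]
that is, $Q(w,w)=0$. Proposition~\ref{prop:system}(i) gives $w=0$. Thus $f_i=g_i$ for all $i$, and $u=\widetilde u$.

\medskip\noindent\emph{Step 3. Nondegeneracy.}
A solution $\phi$ of \eqref{eq:dirichlet-linearized} is continuous on $\overline\Omega$. Take $g_i=f_i$ and $w_i=\phi_i-\rho_i^{-1}\int f_i\phi_i$. As in Step~2, $\int f_iw_i=0$ and $Q(w,w)=0$. Hence $w=0$, and \eqref{eq:dirichlet-linearized} gives $\phi=0$.
\end{proof}

The masses are called subcritical if $\sum_{i,j\in J}a_{ij}\rho_i\rho_j<8\pi\sum_{i\in J}\rho_i$ for every nonempty $J\subset I$. For one equation, subcriticality implies uniqueness, also in the presence of positive sources \cite{Suzuki1992,BL2009}. For systems it does not.

\begin{example}\label{ex:nonunique}
Let
\[
A=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\Omega=B_1,\qquad\rho_1=2\pi,\qquad h_1=|x|^{\rho_2/(6\pi)},\qquad h_2=1 .
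\]
The masses are subcritical for every $\rho_2>0$. We show that \eqref{eq:dirichlet} has a nonradial solution, and hence infinitely many solutions, when $\rho_2$ is large.

On probability measures $\mu$ on $\overline{B_1}$, consider
\[
\mathcal F(\mu)=\mathcal F_0(\mu)-\frac{2\pi}{\rho_2}\int\mu\log\mu,\qquad
\mathcal F_0(\mu)=\log\int_{B_1}\e^{2\pi G\mu}\dd x+\frac13\int\log|x|\dd\mu .
\]
The entropy $\int\mu\log\mu$ is $+\infty$ unless $\mu$ is absolutely continuous. The map $\mu\mapsto G\mu$ is continuous from the weak topology to $L^1$. By Jensen's inequality, $\e^{2\pi G\mu}$ is bounded in $L^{3/2}$, so the first term of $\mathcal F_0$ is weakly continuous. The other terms of $\mathcal F$ are upper semicontinuous, and $\mathcal F$ has a maximizer $\mu$.

Put $u_2=2\pi G\mu$ and $u_1=\rho_2G(\e^{u_2}/\int\e^{u_2})\in C(\overline{B_1})$. The first term of $\mathcal F_0$ is convex and so lies above its tangent at $\mu$. Hence $\mu$ also maximizes
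\[
\mu'\longmapsto\int u_1\dd\mu'-\int\mu'\log(\mu'/h_1).
\]
This forces $\mu=h_1\e^{u_1}/\int h_1\e^{u_1}$, so $u$ solves \eqref{eq:dirichlet}.

For the uniform measure $\mu_r$ on $\partial B_r$ we have $\mathcal F_0(\mu_r)=\log(\pi(2-r))+\frac13\log r$, which is largest at $r=1/2$. By convexity, $\mathcal F_0\le\mathcal F_0(\mu_{1/2})$ on all radial measures. The measure $\mu_{1/2}$ is the average of the point masses $\delta_y$ with $|y|=1/2$. Strict convexity of the exponential therefore gives $\mathcal F_0(\delta_y)>\mathcal F_0(\mu_{1/2})$. The same strict inequality holds for the uniform measure on a small disk about $y$, which has finite entropy. Since the entropy is always at least $-\log\pi$, no radial measure maximizes $\mathcal F$ when $\rho_2$ is large. Thus $u$ is nonradial.
\end{example}

\end{document}
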